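\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hmargin=28mm,vmargin=30mm]{geometry}
\usepackage{microtype,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[No separable Banach algebra is universal]{An elementary proof that no separable Banach algebra is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kania proved that neither the separable Banach algebras nor the commutative ones have a universal member, for bounded or for contractive embeddings. His proof rests on the Johnson--Szankowski theorem on complementably universal Banach spaces. We give a short proof that uses no external result.

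To each non-empty set $T$ of positive integers we attach a separable commutative Banach algebra $A_T$ with finitely many marked elements. An identity for the sign function and the triangle inequality show that embeddings of two different algebras $A_T$ must send the marked elements far apart. A separable algebra therefore contains only countably many of them.
\end{abstract}

\maketitle

\section{Introduction}

By the Banach--Mazur theorem, one separable Banach space contains all the others. Does the same hold for Banach algebras? For commutative C$^*$-algebras it does, as each separable one sits inside the algebra of continuous functions on the Cantor set. For general C$^*$-algebras it fails, by work of Junge and Pisier \cite{JP}, and Ozawa \cite{Ozawa} showed that it fails for $\mathrm{II}_1$-factors. The question for Banach algebras was answered by Kania \cite{Kania}, and the purpose of this note is to give an elementary proof of his theorem.

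Scalars are complex, and neither algebras nor homomorphisms need be unital. By an \emph{embedding} we mean a bounded injective homomorphism with closed range.

\begin{theorem}[Kania]\label{thm:main}
None of the following exists:
\begin{enumerate}
\item[(A)] a separable commutative Banach algebra into which all separable commutative Banach algebras embed contractively;
\item[(B)] a separable commutative Banach algebra into which all separable commutative Banach algebras embed;
\item[(C)] a separable Banach algebra into which all separable Banach algebras embed contractively;
\item[(D)] a separable Banach algebra into which all separable Banach algebras embed.
\end{enumerate}
Indeed, no separable Banach algebra receives a bounded injective homomorphism from every separable commutative Banach algebra.
\end{theorem}

\begin{remark}
The last assertion implies (A)--(D), and it is the one we prove. As observed in \cite{Kania}, the unital version follows by passing to unitisations.
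\end{remark}

The only earlier proof known to us is that of \cite{Kania}. It shows that a universal algebra would contain a complemented copy of the dual of every subspace of $c_0$, and then quotes the theorem of Johnson and Szankowski \cite{JS1976,JS2009} that no separable space does so. The difficulty lies in that theorem, which builds on the construction of Banach spaces without the approximation property, going back to Enflo \cite{Enflo}. Our argument bypasses the Johnson--Szankowski theorem and does not reprove it. Its place is taken by the following identity.

For $(x,y)\in\Q^2$ put $h(x,y):=\sgn(xy)$, where $\sgn 0=0$, and
\[
L(x,y):=(x,x+y),\qquad R(x,y):=(x+y,y),\qquad V(x,y):=(-x,y).
\]

\begin{lemma}\label{lem:sign}
At every point of $\Q^2$ other than the origin,
\[
(h\circ L-h)+(h\circ R-h)-\tfrac12(h\circ V-h)=1.
\]
\end{lemma}

\begin{proof}
Since $h\circ V=-h$, the left-hand side equals $\sgn(x+y)(\sgn x+\sgn y)-\sgn(xy)$. This is $2-1$ if $xy>0$, it is $0+1$ if $xy<0$, and it is $1-0$ if exactly one of $x,y$ vanishes.
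\end{proof}

Here is the plan. The multiplication of our test algebras encodes the action of finitely many affine maps on the rational plane. If homomorphisms of two different test algebras nearly agree on the marked elements, then averaging products of their values gives a linear map on functions of the plane that is nearly invariant under $L$, $R$ and $V$, and that ignores the origin. By Lemma~\ref{lem:sign} it nearly vanishes on the constant function $1$. But its value there is close to the image of a fixed non-zero element.

Several ingredients are borrowed. The use of nilpotent commutative algebras whose product records a duality comes from \cite{Kania}; the algebras there satisfy $A^3=\{0\}$, whereas ours satisfy $A^4=\{0\}$. Playing rigidity against separability goes back to Connes \cite{Connes} and is the method of \cite{JP,Ozawa}. Lemma~\ref{lem:sign} is an explicit form of the classical fact that the punctured plane has no $\mathrm{GL}_2(\Z)$-invariant mean. This fact underlies von Neumann's planar paradox \cite{vN} and relative property~(T) for $\Z^2\rtimes\mathrm{SL}_2(\Z)$ (see \cite{Burger}). Our application of it to differences of distinct points is close in spirit to Ioana's work \cite{Ioana} on the torus, and the averages we take resemble Enflo's traces. No result from these papers is used.

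\section{The test algebras}

Let $G:=\{\id,L,R,V\}\subseteq\mathrm{GL}_2(\Z)$, and let $\Gamma$ be the finite set of affine maps
\[
a\mapsto ga+m\qquad\bigl(g\in G,\ m\in\{-1,0,1\}^2\bigr)
\]
of $\Q^2$. On $W:=\ell_1(\Q^2)\oplus_1\ell_1(\Gamma)\oplus_1\ell_\infty(\Q^2)$ define a symmetric trilinear form by
\[
\Theta(w_1,w_2,w_3):=\sum_{\{i,j,k\}=\{1,2,3\}}\ \sum_{a\in\Q^2,\ \gamma\in\Gamma}\xi_i(a)\,\sigma_j(\gamma)\,f_k(\gamma a)
\qquad\bigl(w_i=(\xi_i,\sigma_i,f_i)\bigr),
\]
the outer sum running over the six orderings $(i,j,k)$. Let $A:=W\oplus_1W^*\oplus_1\C$, with multiplication
\[
(w,\mu,\alpha)(w',\mu',\alpha'):=\bigl(0,\ \Theta(w,w',\cdot\,),\ \mu(w')+\mu'(w)\bigr).
\]
We regard $W$ as a subspace of $A$. Write $e:=(0,0,1)\in A$, and consider the following elements of $W$:
\[
x_a:=(\delta_a,0,0),\qquad s_\gamma:=(0,\delta_\gamma,0),\qquad y_f:=(0,0,f)
\qquad\bigl(a\in\Q^2,\ \gamma\in\Gamma,\ f\in\ell_\infty(\Q^2)\bigr).
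\]
We abbreviate $s_{\id}$ to $s$.

\begin{prop}\label{prop:A}
The space $A$ is a commutative Banach algebra with $A^4=\{0\}$, in which
\begin{equation}\label{eq:relations}
x_a\,s_\gamma=x_{\gamma a}\,s,\qquad s_\gamma\,y_f=s\,y_{f\circ\gamma},\qquad x_a\,s\,y_f=f(a)e.
\end{equation}
\end{prop}

\begin{proof}
We have
\[
|\Theta(w_1,w_2,w_3)|\le\sum_{\{i,j,k\}=\{1,2,3\}}\norm{\xi_i}\norm{\sigma_j}\norm{f_k}\le\norm{w_1}\norm{w_2}\norm{w_3},
\]
so the norm of $A$ is submultiplicative. The product is visibly commutative. If $z_1,z_2,z_3\in A$ have $W$-components $w_1,w_2,w_3$, then $(z_1z_2)z_3=\Theta(w_1,w_2,w_3)e$. This is symmetric in the three factors, which gives associativity, and $eA=\{0\}$ gives $A^4=\{0\}$.

Both sides of the first relation are the functional $(\xi,\sigma,f)\mapsto f(\gamma a)$ in $W^*$. Both sides of the second are the functional $(\xi,\sigma,f')\mapsto\sum_a\xi(a)f(\gamma a)$. The third holds because $\Theta(x_a,s,y_f)=f(a)$.
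\end{proof}

The test algebras are separable subalgebras of $A$. For $a\in\Q^2$, let $d(a)$ be the least $n\in\N=\{1,2,\dots\}$ with $na\in\Z^2$. For a non-empty set $T\subseteq\N$, let $\chi_T$ be the indicator function of $\{a:d(a)\in T\}$. Integer translations and elements of $\mathrm{GL}_2(\Z)$ preserve $d$, so $\chi_T\circ\gamma=\chi_T$ for all $\gamma\in\Gamma$. Put $U:=\{1\}\cup\{h\circ g:g\in G\}$ and
\[
u_{T,a}(b):=\chi_T(b)\,u(b-a)\qquad(u\in U,\ a,b\in\Q^2).
\]
These functions form a countable subset $F_T$ of the unit ball of $\ell_\infty(\Q^2)$, and $1_{T,a}=\chi_T$. Let $A_T$ be the closed subalgebra of $A$ generated by $e$ and the elements
\[
x_a\ \ (a\in\Q^2),\qquad s_\gamma\ \ (\gamma\in\Gamma),\qquad y_f\ \ (f\in F_T).
\]
It is commutative and separable. Its \emph{marked elements} are $y_{\chi_T}$ and the $s_\gamma$.

All the work is done by the next estimate.

\begin{lemma}\label{lem:apart}
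Let $T,T'\subseteq\N$ be non-empty sets with $T\not\subseteq T'$. Let $B$ be a Banach algebra, and let $\phi:A_T\to B$ and $\psi:A_{T'}\to B$ be homomorphisms of norm at most $C$, where $C\ge1$. If
\[
\norm{\phi(y_{\chi_T})-\psi(y_{\chi_{T'}})}\le\varepsilon
\qquad\text{and}\qquad
\norm{\phi(s_\gamma)-\psi(s_\gamma)}\le\varepsilon\quad(\gamma\in\Gamma),
\]
then $\norm{\phi(e)}\le6C^2\varepsilon$.
\end{lemma}

\begin{proof}
For $a\in\Q^2$ and $f\in F_{T'}$ put $[a,f]:=\phi(x_as)\,\psi(y_f)\in B$. If $\gamma\in\Gamma$ and both $f$ and $f\circ\gamma$ belong to $F_{T'}$, the first two relations in \eqref{eq:relations} give
\[
[\gamma a,f]-[a,f\circ\gamma]
=\phi(x_a)\bigl(\phi(s_\gamma)-\psi(s_\gamma)\bigr)\psi(y_f)
+\phi(x_a)\bigl(\psi(s)-\phi(s)\bigr)\psi(y_{f\circ\gamma}).
\]
Hence
\begin{equation}\label{eq:move}
\norm{[\gamma a,f]-[a,f\circ\gamma]}\le2C^2\varepsilon.
\end{equation}

Fix $n\in T\setminus T'$, and let $D$ be the finite non-empty set of rational points $a\in[0,1)^2$ with $d(a)=n$. Define
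\[
M(u):=\frac1{|D|}\sum_{a\in D}[a,u_{T',a}]\qquad(u\in U).
\]
For $a\in D$ the third relation in \eqref{eq:relations} reads $x_as\,y_{\chi_T}=e$, so
\[
[a,\chi_{T'}]-\phi(e)=\phi(x_as)\bigl(\psi(y_{\chi_{T'}})-\phi(y_{\chi_T})\bigr).
\]
Averaging over $D$, we obtain
\begin{equation}\label{eq:mass}
\norm{M(1)-\phi(e)}\le C\varepsilon.
\end{equation}

Next fix $g\in G$. For $a\in D$, let $a'\in[0,1)^2$ be the reduction of $ga$ modulo $\Z^2$. As $g\in\mathrm{GL}_2(\Z)$, the map $a\mapsto a'$ permutes $D$. As $ga\in(-1,2)^2$, we have $a'=\gamma a$ for some $\gamma\in\Gamma$ with linear part $g$ (the map $\gamma$ depends on $a$). For every $b\in\Q^2$,
\[
h_{T',a'}(\gamma b)=\chi_{T'}(\gamma b)\,h(\gamma b-\gamma a)=\chi_{T'}(b)\,h\bigl(g(b-a)\bigr)=(h\circ g)_{T',a}(b).
\]
By \eqref{eq:move}, therefore, $[a',h_{T',a'}]$ lies within $2C^2\varepsilon$ of $[a,(h\circ g)_{T',a}]$. Averaging over $D$ yields
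\begin{equation}\label{eq:invariant}
\norm{M(h\circ g)-M(h)}\le2C^2\varepsilon\qquad(g\in G).
\end{equation}

Finally, if $a\in D$ and $\chi_{T'}(b)\ne0$, then $b-a\neq0$, because $d(a)=n\notin T'$. So for each $a\in D$ the five functions $u_{T',a}$ $(u\in U)$ satisfy the linear relation of Lemma~\ref{lem:sign} on all of $\Q^2$. Since $y_f$ is linear in $f$, it follows that
\[
M(1)=\bigl(M(h\circ L)-M(h)\bigr)+\bigl(M(h\circ R)-M(h)\bigr)-\tfrac12\bigl(M(h\circ V)-M(h)\bigr).
\]
Now \eqref{eq:invariant} gives $\norm{M(1)}\le5C^2\varepsilon$, and \eqref{eq:mass} gives $\norm{\phi(e)}\le6C^2\varepsilon$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $B$ is a separable Banach algebra and that for every non-empty $T\subseteq\N$ there is a bounded injective homomorphism $\phi_T:A_T\to B$. Then $\phi_T(e)\ne0$, so each $T$ belongs to one of the families
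\[
\mathcal T_C:=\bigl\{T:\norm{\phi_T}\le C\text{ and }\norm{\phi_T(e)}\ge1/C\bigr\}\qquad(C\in\N).
\]
Consider the points
\[
p_T:=\bigl(\phi_T(y_{\chi_T}),\,(\phi_T(s_\gamma))_{\gamma\in\Gamma}\bigr)
\]
of the separable space $B^{1+|\Gamma|}$, equipped with the maximum norm. Of two distinct sets $T,T'\in\mathcal T_C$, one is not contained in the other, so Lemma~\ref{lem:apart} gives
\[
\norm{p_T-p_{T'}}\ge\frac1{6C^3}.
\]
By separability, every $\mathcal T_C$ is countable. This is absurd, since $\N$ has uncountably many non-empty subsets.
\end{proof}

\begin{remark}
For arbitrary $B$, the same argument bounds the cardinality of each $\mathcal T_C$ by the density character of $B$. Thus a Banach algebra containing all separable commutative Banach algebras has density at least $2^{\aleph_0}$.
\end{remark}

\end{document}
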